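\documentclass{lmcs}

\usepackage{amssymb}

\newcommand{\join}{\mathbin{\frown}}

\title[Exact Succinctness of Automata and Regular Expressions]{Exact Succinctness of Finite Automata and Regular Expressions via Operator-Number games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
State elimination turns a finite automaton with $N$ states over an alphabet $\Sigma$ into a regular expression with at most $\vert\Sigma\vert\cdot 4^N$ letters. In 1974 Ehrenfeucht and Zeiger showed that $2^{N-1}$ letters can be necessary, which left the base of the exponential between $2$ and $4$. We show that the base is $4$. More precisely, every regular expression for the closed walks at a fixed vertex of the complete directed graph on $N$ vertices has at least $4^{N-1}$ letters and at least $(4^{N-1}+2)/3$ stars. State elimination attains both numbers exactly. The same holds for the words over $\mathbb{Z}_N$ with sum zero, so a deterministic automaton with $N$ letters suffices. The proof has parallels with the operator-number games for modal logic. We sort the symbols of an expression into classes, bound each class by a game in which all other symbols are free, and add up the results.
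\end{abstract}

\maketitle

\section{Introduction}
Lower bounds on the size of formulas are often proved with games. In the game of Adler and Immerman \cite{AI03}, and in its version for modal logic by Hella and Vilander \cite{HV19}, a player $S$ has a budget. He has to divide it whenever he uses a binary connective, and his opponent $D$ decides with which share the play goes on. A winning strategy for $S$ is the same thing as a small formula, so one can also argue directly on syntax trees \cite{GS05}. Vilander \cite{Vil21} has carried these games over to regular expressions, including a version that counts stars.

Recently Pfau \cite{Pfa26} introduced operator-number games for modal logic and computation tree logic. In these games only one kind of symbol is charged and everything else is free. On a graph made of layers he lists a few positions for each layer, and he shows that $S$ cannot get from one layer to the next without dividing his budget. Additional edges ensure that operators of unbounded range offer no shortcut. One consequence is that formulas of these logics can be exponentially larger than directed acyclic graphs, or DAGs, for the same property.

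In this paper we study a classical gap between DAGs and formulas, namely the conversion of finite automata into regular expressions. The textbook algorithms \cite{MY60,BM63} eliminate one state after another, and each step multiplies the size by four. For an automaton with $N$ states over $\Sigma$ this gives an expression with at most $\vert\Sigma\vert\cdot4^N$ letters. Ehrenfeucht and Zeiger \cite{EZ76} considered the complete directed graph on $N$ vertices, with a separate letter for every edge. They proved that an expression for its walks needs $2^{N-1}$ letters. Later work established exponential lower bounds over fixed alphabets \cite{GN12,GH08}, and the upper bound $O(1.742^N)$ for deterministic automata over two letters \cite{GH13}. See \cite{EKSW05,GH15} for surveys. But to the best of our knowledge no lower bound with a base larger than $2$ was known for any alphabet, and no general upper bound with a base smaller than $4$.

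We close this gap. For the closed walks at a fixed vertex of the graph of Ehrenfeucht and Zeiger, the minimal number of letters is exactly $4^{N-1}$ and the minimal number of stars is exactly $(4^{N-1}+2)/3$. So on this automaton state elimination cannot be improved by a single letter or star. The same numbers hold for the word problem of any group with $N$ elements, when all elements are letters. It follows that the worst case of the conversion is $(4+o(1))^N$ for all alphabet sizes from $N$ up to $2^{o(N)}$, for deterministic and for nondeterministic automata. We do not determine the base for alphabets of fixed size.

It may be surprising that a game which ignores most symbols gives the exact total size. The reason can be seen in the output of state elimination. Eliminating a state $q$ replaces one expression by four. Three of them lie below a concatenation or star that cuts the walk at $q$, while the fourth avoids $q$. So after $n$ steps the letters fall into classes, one for each set $K$ of states at which their ancestors cut, and the class of $K$ has $3^{\vert K\vert}$ members. We prove that \emph{every} expression has at least this many letters in every class. For this we play a game that charges only the letters of one class, and we show that each layer forces $S$ to pay three times for the layer below. Summing over all $K$ gives $4^n$. The operator of unbounded range is now the star, and we control it by letting $D$ surround the walk in question with arbitrary contexts.

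The restricted charge and the analysis of a short list of positions per layer have counterparts in \cite{Pfa26}. Counting a single kind of operator is also the basis of a recent lower bound for the calculus of relations \cite{UN26}. Two further tools are classical. One is to assign vertices to the ends of all subexpressions \cite{McN67,EZ76}. The other is to look at a smallest star that can read all walks of a graph and then to avoid its vertex \cite{Egg63,EZ76}. New are the division into classes and the factor three within a class.

\section{Preliminaries}
For a set $U$ we abbreviate $U\setminus\{z\}$ by $U-z$.

\subsection{Automata and regular expressions}
Regular expressions are built from letters, $\varepsilon$ and $\emptyset$ by union $F+G$, concatenation $F\cdot G$ and star $F^*$. We identify an expression with its syntax tree. A \emph{subexpression} is a node together with the subtree below it, so equal terms at different places are different subexpressions. The \emph{width} of an expression is the number of its nodes that are letters. The size of its \emph{DAG} is the number of different terms among its subexpressions.

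Automata may be nondeterministic and have no $\varepsilon$-transitions. We call an automaton \emph{full} if it satisfies the following three conditions.
\begin{itemize}
\item It has one initial state $o$, which is also its only final state.
\item For every ordered pair $(a,b)$ of states, including $a=b$, there is exactly one transition from $a$ to $b$.
\item Different transitions with the same letter have different sources and different targets.
\end{itemize}
One example is the automaton of Ehrenfeucht and Zeiger, in which the transition from $a$ to $b$ carries the letter $(a,b)$. Another one is given by any finite group. Here the states and the letters are the group elements, $o$ is the identity, and the letter $c$ leads from $a$ to $ac$.

\subsection{Walks and typed expressions}
Let $W$ be a finite set of \emph{vertices}. A \emph{walk} is a non-empty finite sequence of vertices, and its \emph{length} is the number of its steps. It is a walk \emph{over $U$} if all its vertices lie in $U$. A \emph{factor} is a contiguous subsequence. If $x$ ends at the vertex at which $y$ starts, then $xy$ is obtained by identifying these two ends. For arbitrary walks $x$ and $y$ we write $x\join y$ for the walk that joins them by one additional step. For $a,b\notin K$, a \emph{$K$-trip from $a$ to $b$} is a walk of positive length from $a$ to $b$ whose inner vertices lie in $K$. Here $a=b$ is allowed.

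A \emph{typed expression} is a regular expression over the alphabet $W\times W$ in which every node has a \emph{type} in $W\times W$, subject to the following rules.
\begin{itemize}
\item The letter $(a,b)$ has type $(a,b)$. A node $\varepsilon$ has a type of the form $(a,a)$, and a node $\emptyset$ has an arbitrary type.
\item A union has the same type as both of its children.
\item If $F\cdot G$ has type $(a,b)$, then $F$ has type $(a,q)$ and $G$ has type $(q,b)$ for some $q$.
\item A star $F^*$ and its child $F$ both have type $(q,q)$ for some $q$.
\end{itemize}
In the last two cases we call the node a \emph{$q$-junction}. The language $L(F)$ of a typed expression of type $(a,b)$ is read as a set of walks from $a$ to $b$.

A derivation of a walk $w\in L(F)$ assigns factors of $w$ to the subexpressions of $F$. We call them the \emph{pieces} of these subexpressions. A $q$-junction cuts each of its pieces into pieces of its children, and it does so only at occurrences of $q$. So a factor of positive length that lies in a piece of a $q$-junction and has no inner occurrence of $q$ lies in a single piece of a child. We use this fact throughout.

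For $U\subseteq W$ let $F{\upharpoonright}U$ be obtained from $F$ by replacing every outermost $q$-junction with $q\notin U$ by $\emptyset$. Every piece of a $q$-junction visits $q$. Hence $L(F{\upharpoonright}U)$ contains all walks over $U$ that belong to $L(F)$.

\begin{lem}\label{typing}
Let $E$ be a regular expression for the language of a full automaton with state set $W$. Then there is a typed expression with no more letters and no more stars than $E$ whose language contains all walks from $o$ to $o$.
\end{lem}

\begin{proof}
The language of $E$ is not empty. By the usual simplifications, which add no letters or stars, we may assume that $\emptyset$ does not occur in $E$. Then all subexpressions have non-empty languages. We assign types from the root downwards, so that every word of a subexpression of type $(a,b)$ leads from $a$ to $b$ in the automaton.

The root gets the type $(o,o)$, and the children of a union inherit its type. If a star or a node $\varepsilon$ has type $(a,b)$, then $a=b$, because the empty word leads from $a$ to $b$. The child of a star inherits its type. Now let $F\cdot G$ have type $(a,b)$. Fix a word of $F$ and let $q$ be the state to which it leads from $a$. Since the automaton is deterministic, every word of $G$ leads from $q$ to $b$. Since it is also deterministic when read backwards, every word of $F$ leads from $a$ to $q$. So we give $F$ the type $(a,q)$ and $G$ the type $(q,b)$.

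Finally we replace every letter by its type. By induction, for every word of a subexpression of type $(a,b)$, the run from $a$ on this word belongs to the language of the new subexpression. Every walk from $o$ to $o$ is the run on some accepted word, which proves the lemma.
\end{proof}

\subsection{Junction numbers}
We will count either letters or stars. Fix one of these two kinds and call the nodes of this kind \emph{counted}. For a counted node $\ell$ of a typed expression $F$, let $J_F(\ell)$ be the set of all $q$ such that the path from the root of $F$ to $\ell$, with both ends included, contains a $q$-junction. For $U\subseteq W$ the \emph{junction number} $\vert F\vert_U$ is the number of counted nodes $\ell$ of $F$ with $U\subseteq J_F(\ell)$.

A node that contributes to $\vert G\vert_U$ for a subexpression $G$ of $F$ also contributes to $\vert F\vert_U$. If $F$ is a $q$-junction and $G$ is a child of $F$, then even the nodes that contribute to $\vert G\vert_{U-q}$ do so.

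\section{The operator-number game for regular expressions}
When we cut a subexpression out of a larger expression, its pieces need not begin and end exactly where the walk we are interested in does. The following definition allows for this.

\begin{defi}
A \emph{marked walk} is a triple $(l,x,r)$ such that $lxr$ is a walk. We call $x$ its \emph{marked part} and $l$ and $r$ its \emph{contexts}. A typed expression $F$ \emph{catches} $(l,x,r)$ if $L(F)$ contains a walk $w=l'xr'$ such that one of $l,l'$ is a suffix of the other and one of $r,r'$ is a prefix of the other.
\end{defi}

We picture $w$ laid over $lxr$ so that the two copies of $x$ coincide. On either side $w$ may stop early or stick out, but the two walks agree wherever they overlap. In particular, suppose that a piece of a subexpression $G$ in a derivation of $w$ contains a factor $x'$ of $lxr$. Then $G$ catches every marked walk that is cut out of $lxr$ and has the marked part $x'$. We denote a context of length zero by a dash.

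A position of our game is a set of marked walks. Player $S$ has to present an expression that catches all of them, and he pays its junction number. Player $D$ tries to find a marked walk that he has missed. As in \cite{GS05}, we do not follow single plays but work with the strategy of $S$, that is, with his expression. We need only four kinds of positions.

\begin{defi}
Let $F$ be a typed expression, let $U,V,K\subseteq W$ with $U\neq\emptyset$ and $\vert V\vert\geq2$, and let $z\in V$ and $a,b\in W\setminus K$.
\begin{enumerate}
\item $F$ is \emph{$U$-universal} if every walk over $U$ is a factor of a walk in $L(F)$. If a walk is not such a factor, we say that $F$ \emph{misses} it.
\item $F$ is a \emph{$z$-opening} if it catches every $(l,y,-)$ in which $l$ is a walk over $V$ and $y$ has positive length, starts at $z$ and then stays in $V-z$.
\item $F$ is a \emph{$z$-closing} if it catches every $(-,y,r)$ in which $r$ is a walk over $V$ and $y$ has positive length and stays in $V-z$ until it ends at $z$.
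\item $F$ is an \emph{$(a,K,b)$-crossing} if it catches every $(l,x,r)$ in which $x$ is a $K$-trip from $a$ to $b$, the walk $l$ is over $K\cup\{a\}$ and the walk $r$ is over $K\cup\{b\}$.
\end{enumerate}
\end{defi}

The set $V$ for openings and closings will always be clear. Note that $F$ may use vertices outside of $V$ or $K$, and that nothing is assumed about its type. For example, both
\[
(o,v)\cdot(v,v)^*\cdot(v,o)+(o,o)
\qquad\text{and}\qquad
\bigl((v,v)+(v,o)\cdot(o,o)^*\cdot(o,v)\bigr)^*
\]
are $(o,\{v\},o)$-crossings. The first one reads exactly the trip. The second one reads the contexts as well.

Reversing all walks and all concatenations exchanges openings and closings, and it turns $(a,K,b)$-crossings into $(b,K,a)$-crossings. So every statement below has a \emph{mirror image}. We now examine what the moves of $S$ do to these positions.

\begin{lem}\label{universal}
If $F$ is $U$-universal and no child of $F$ is, then $F$ is a star and a $q$-junction with $q\in U$.
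\end{lem}

\begin{proof}
There are arbitrarily long walks over $U$, so $F$ is not a leaf. Suppose that $F$ has two children, which miss the walks $k_1$ and $k_2$ over $U$. Then their union misses $k_1\join k_2$. So does their concatenation, because any cut leaves $k_1$ in the left piece or $k_2$ in the right piece. Hence $F$ is a star. If it were a $q$-junction with $q\notin U$, then every walk of positive length over $U$ would lie in a piece of its child, and the child would be $U$-universal.
\end{proof}

\begin{lem}\label{moves}
Let $F$ be a $z$-opening. Then $F$ is $(V-z)$-universal, and the following holds.
\begin{enumerate}
\item Let $F=G^*$ be a $q$-junction. Then $G$ is a $q$-opening if $q\in V$, and a $z$-opening otherwise.
\item Let $F$ be one of $G+H$, $H+G$ and $G\cdot H$, or let $F=H\cdot G$ be a $q$-junction with $q\notin V-z$. Then $H$ is $(V-z)$-universal or $G$ is a $z$-opening.
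\item Let $F=H\cdot G$ be a $q$-junction with $q\in V-z$. Then $H$ is a $(z,V-z-q,q)$-crossing or $G$ is a $q$-opening.
\end{enumerate}
\end{lem}

\begin{proof}
For every walk $k$ over $V-z$ the expression $F$ catches $(-,z\join k,-)$. So it is $(V-z)$-universal.

(1) If $q=z$ or $q\notin V$, then the marked parts in the definition of a $z$-opening have no inner occurrence of $q$. So each of them lies in a piece of $G$, and $G$ is a $z$-opening.

Now let $q\in V-z$, and let $(l,y,-)$ be as in the definition of a $q$-opening. Then $F$ catches $(ly\join z,\;z\join q,\;-)$ by some walk $w$. This walk starts with $q$. But $q$ does not occur in $y\join z$ after the first vertex. So $w$ starts at or before the start of $y$. Hence $y$ lies in $w$, and therefore in a piece of $G$. Thus $G$ catches $(l,y,-)$.

(2) Suppose that $H$ misses a walk $k$ over $V-z$, and let $(l,y,-)$ be as in the definition of a $z$-opening. Then $F$ catches $(l,y\join k,-)$ by some walk $w$. It suffices to find a piece of $G$ that contains $y$.

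If $F$ is a union, then $w\notin L(H)$ and so $w\in L(G)$. If $F=G\cdot H$, then the cut lies after the start of $k$, since otherwise the piece of $H$ would contain $k$. So the piece of $G$ contains $y$. If $F=H\cdot G$, then the cut lies before the end of $k$ for the same reason. All vertices of $y\join k$ except the first lie in $V-z$ and thus differ from $q$. So the cut lies at or before the start of $y$, and again the piece of $G$ contains $y$.

(3) Suppose that $H$ is not such a crossing. Then it fails to catch some $(l_1,x_1,r_1)$, where $l_1$ is over $V-q$, the walk $r_1$ is over $V-z$, and $x_1$ is a $(V-z-q)$-trip from $z$ to $q$. Let $(l,y,-)$ be as in the definition of a $q$-opening. Since $x_1r_1$ starts at $z$ and then stays in $V-z$, the expression $F$ catches
\[
(ly\join l_1,\;x_1r_1,\;-)
\]
by some walk $w$. The root of $F$ cuts $w$ at an occurrence of $q$. If the cut were at or after the end of $x_1$, then $H$ would catch $(l_1,x_1,r_1)$. There is no occurrence of $q$ strictly between the start of $y$ and the end of $x_1$. So the cut lies at or before the start of $y$. Then the piece of $G$ contains $y$, and $G$ catches $(l,y,-)$.
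\end{proof}

The last lemma of this section says that $D$ can choose the two ends of a trip independently.

\begin{lem}\label{two ends}
Let $o\in V$, let $K=V-o$ and let $g$ be a walk over $K$. Suppose that $F_1$ is not an $o$-opening and that $F_2$ is not an $o$-closing. Then there is a marked walk over $V$ with the following properties. Its marked part is a $K$-trip from $o$ to $o$ that contains $g$, and it is caught neither by $F_1$, nor by $F_2$, nor by $F_1\cdot F_2$ if this is a typed expression.
\end{lem}

\begin{proof}
Let $(l,y_1,-)$ witness that $F_1$ is not an $o$-opening, and let $(-,y_2,r)$ witness that $F_2$ is not an $o$-closing. Take $(l,\;y_1\join g\join y_2,\;r)$. Neither $F_1$ nor $F_2$ catches it. If $F_1\cdot F_2$ did, then the cut would leave $y_1$ in the piece of $F_1$ or $y_2$ in the piece of $F_2$. Both cases are impossible.
\end{proof}

\section{Succinctness between automata and regular expressions}
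We first recall the known upper bound, because we need its exact values.

\begin{lem}\label{upper}
The language of a full automaton with $n+1$ states has a regular expression with $4^n$ letters and $(4^n+2)/3$ stars, whose DAG has size $O((n+1)^3)$. The language of any automaton with $N$ states and at most $m$ transitions for each ordered pair of states has an expression of width at most $m\cdot4^N$.
\end{lem}

\begin{proof}
Fix an order of the vertices. We define expressions $R_K(a,b)$ for the $K$-trips from $a$ to $b$. Let $R_\emptyset(a,b)=(a,b)$. If $q$ is the largest element of $K$, let
\[
R_K(a,b)=R_{K-q}(a,b)+R_{K-q}(a,q)\cdot R_{K-q}(q,q)^*\cdot R_{K-q}(q,b).
\]
This expression has $4^{\vert K\vert}$ letters and $(4^{\vert K\vert}-1)/3$ stars. For a full automaton with state set $W$ we take $R_{W-o}(o,o)^*$ and replace every pair by the letter of the corresponding transition. Only initial segments of $W-o$ occur as sets $K$, which gives the bound on the DAG.

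For an arbitrary automaton with state set $Q$ we take $R_Q(s,t)$ with two new vertices $s$ and $t$. A pair of states is replaced by the union of the letters of its transitions. The pair $(s,q)$ is replaced by $\varepsilon$ if $q$ is initial, and $(q,t)$ is replaced by $\varepsilon$ if $q$ is final. All remaining pairs are replaced by $\emptyset$.
\end{proof}

The lower bound is proved in two stages. In Section~\ref{one layer} we pass from one layer to the next. If a crossing with $n-1$ inner vertices costs $u$, then with $n$ inner vertices a universal expression costs $u$, an opening or closing costs $2u$, and a crossing costs $3u$. In Section~\ref{all layers} we sum over all sets of vertices.

\subsection{One layer}\label{one layer}

\begin{prop}\label{layer}
Let $n\geq1$ and $u\in\mathbb{N}$. Suppose that $\vert F\vert_{K}\geq u$ for every $(a,K,b)$-crossing $F$ with $\vert K\vert=n-1$. Then $\vert E\vert_K\geq3u$ for every $(a,K,b)$-crossing $E$ with $\vert K\vert=n$.
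\end{prop}

It suffices to prove this for $a=b$. Indeed, if $a\neq b$, we rename $b$ to $a$ in all letters and types of $E$. This does not change $\vert E\vert_K$, and the result is an $(a,K,a)$-crossing. To see this, take a marked walk $(l,x,r)$ as in the definition of an $(a,K,a)$-crossing. Replace $a$ by $b$ at the end of $x$ and everywhere in $r$. Then $E$ catches the new marked walk by some $w$, and the renamed expression catches $(l,x,r)$ by the renamed $w$.

So for the rest of this subsection we assume the hypothesis of Proposition~\ref{layer}. We fix a set $K$ of $n$ vertices and a vertex $o\notin K$, and we put $V=K\cup\{o\}$. Openings and closings refer to this set $V$.

For $z\in V$, a \emph{$z$-block with top $Y$} is a set of $u$ counted nodes $\ell$ of a subexpression $Y$ that all satisfy $J_Y(\ell)=V-z$. A $U$-universal expression is \emph{minimal} if none of its proper subexpressions is $U$-universal.

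\begin{lem}\label{blocks}
Let $z\in V$. Every minimal $(V-z)$-universal expression is the top of a $z$-block. In particular, every $(V-z)$-universal expression $F$ contains a $z$-block and satisfies $\vert F\vert_{V-z}\geq u$. Moreover, within one expression a $z$-block and a $z'$-block with $z\neq z'$ are disjoint.
\end{lem}

\begin{proof}
Put $U=V-z$, and let $Y$ be minimal $U$-universal. By Lemma~\ref{universal} we have $Y=G^*$, and this is a $q$-junction with $q\in U$. The child $G$ misses some walk $k$ over $U$.

We claim that $G{\upharpoonright}U$ is a $(q,U-q,q)$-crossing. Let $(l,x,r)$ be a marked walk over $U$ in which $x$ is a $(U-q)$-trip from $q$ to $q$. The walk $k\join lxr\join k$ is a factor of a walk in $L(Y)$, and in a derivation of that walk some piece $w$ of $G$ contains $x$. This piece contains neither copy of $k$. So it is a factor of $k\join lxr\join k$ and hence a walk over $U$. Thus $w\in L(G{\upharpoonright}U)$, which proves the claim.

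By the hypothesis, $G{\upharpoonright}U$ has $u$ counted nodes that lie below junctions for all vertices of $U-q$. It has no junctions for vertices outside of $U$, and $Y$ is a $q$-junction. So these nodes satisfy $J_Y(\ell)=U$.

Finally, suppose that $\ell$ belongs to a $z$-block with top $Y$ and to a $z'$-block with top $Y'$. One of the two tops lies inside the other, so one of the sets $V-z$ and $V-z'$ contains the other. This implies $z=z'$.
\end{proof}

\begin{lem}\label{openings}
If $F$ is a $z$-opening or a $z$-closing, then $\vert F\vert_{V-z}\geq2u$.
\end{lem}

\begin{proof}
By symmetry we only treat openings. We use induction on $F$, for all $z\in V$ at once. If a child of $F$ is a $z$-opening, we are done. We are also done if $F$ is a $q$-junction with $q\in V$ and one of its children is a $q$-opening, because then even $\vert F\vert_V\geq2u$.

Assume that neither is the case. The expression $F$ is not a leaf because it is $(V-z)$-universal, and it is not a star by Lemma~\ref{moves}(1). If $F$ is a union or a $q$-junction with $q\notin V-z$, then both children are $(V-z)$-universal by Lemma~\ref{moves}(2). Each of them contributes $u$ by Lemma~\ref{blocks}.

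Otherwise $F$ is a concatenation and a $q$-junction with $q\in V-z$. Its left child is not a $z$-opening, so its right child is $(V-z)$-universal by Lemma~\ref{moves}(2) and contributes $u$. Its right child is not a $q$-opening, so its left child is a $(z,V-z-q,q)$-crossing by Lemma~\ref{moves}(3). Since $\vert V-z-q\vert=n-1$ and $F$ is a $q$-junction, the left child contributes $u$ as well.
\end{proof}

We call a subexpression \emph{absorbing} if, for some $q\in K$, it is a child of a $q$-junction and is a $q$-opening or a $q$-closing. This is the situation in which $S$ reads a context instead of stopping at the end of the trip. We first deal with expressions in which it does not occur.

\begin{lem}\label{no absorption}
If an $(o,K,o)$-crossing $E$ has no absorbing subexpression, then $\vert E\vert_K\geq3u$.
\end{lem}

\begin{proof}
Call a set $\mathcal{F}$ of pairwise disjoint subexpressions of $E$ a \emph{cover} if there is a walk $g$ over $K$ with the following property. Every marked walk over $V$ whose marked part is a $K$-trip from $o$ to $o$ containing $g$ is caught by a member of $\mathcal{F}$. The set $\{E\}$ is a cover. We show $\sum_{F\in\mathcal{F}}\vert F\vert_K\geq3u$ for every cover, by induction on the total number of nodes of its members.

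If a member misses a walk $k$ over $K$, we can remove it and replace $g$ by $g\join k$. So we may assume that all members are $K$-universal. Then each of them contributes at least $u$ by Lemma~\ref{blocks}, and we are done if there are three or more. If there are exactly two members $F_1$ and $F_2$, then by Lemma~\ref{two ends} the first is an $o$-opening or the second is an $o$-closing. By Lemma~\ref{openings} the sum is at least $2u+u$.

A cover is not empty, so it remains to consider $\mathcal{F}=\{F\}$. This $F$ is not a leaf. It is an $o$-opening, because every marked part $y$ in the definition of an $o$-opening extends to the trip $y\join g\join o$. In the same way it is an $o$-closing.

If $F$ is a union or a $q$-junction with $q\notin K$, then every $K$-trip in a walk of $F$ lies in a piece of a child. So the children of $F$ form a cover, and we apply the induction hypothesis. Otherwise $F$ is a $q$-junction with $q\in K$. It is not a star, since its child would be absorbing by Lemma~\ref{moves}(1). So $F=F_1\cdot F_2$, and neither child is absorbing. By Lemma~\ref{moves}(3) and its mirror image, $F_1$ is an $(o,K-q,q)$-crossing and $F_2$ is a $(q,K-q,o)$-crossing. Hence each child contributes at least $u$ to $\vert F\vert_K$. By Lemma~\ref{two ends}, $F_1$ is an $o$-opening or $F_2$ is an $o$-closing. So one of them contributes at least $2u$.
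\end{proof}

\begin{proof}[Proof of Proposition~\ref{layer}]
Let $E$ be an $(o,K,o)$-crossing. Then $E$ is an $o$-opening and an $o$-closing, and so it is $K$-universal. Call a counted node $\ell$ \emph{good} if $K\subseteq J_E(\ell)$. We have to find $3u$ good nodes.

Say that $z\in V$ is \emph{available} at a subexpression $F$ if $z=o$ or some proper ancestor of $F$ is a $z$-junction. In that case every node that contributes to $\vert F\vert_{V-z}$ is good.

Let $Z$ be a minimal $K$-universal subexpression of $E$. By Lemmas~\ref{universal} and~\ref{blocks} it is a star, it is a junction for a vertex of $K$, and it is the top of an $o$-block $\mathcal{Z}$. Let $E_0$ be the typed expression obtained from $E$ by replacing $Z$ with $\varepsilon$.

\medskip
\textit{Case 1: Some subexpression of $E_0$ is $K$-universal.} Then $E_0$ contains an $o$-block. This is also an $o$-block of $E$, and it is disjoint from $\mathcal{Z}$. So we have $2u$ good nodes. If $E$ has no absorbing subexpression, we are done by Lemma~\ref{no absorption}. Otherwise some subexpression is $(V-q)$-universal for a vertex $q\in K$ that is available at it. It contains a $q$-block. The nodes of this block are good, and by Lemma~\ref{blocks} they belong to neither $o$-block.

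\medskip
\textit{Case 2: No subexpression of $E_0$ is $K$-universal.} In particular no subexpression of $E$ that is disjoint from $Z$ is $K$-universal. Let $g$ be a walk of positive length over $K$ that $E_0$ misses. Consider a derivation of a walk in $L(E)$ and a copy of $g$ in this walk. Then some piece of $Z$ contains a step of this copy. Otherwise we could delete all pieces of $Z$, which are closed walks, and obtain a walk in $L(E_0)$ that still contains $g$.

Let $M$ be the largest subexpression containing $Z$ such that the path from the root of $M$ to the root of $Z$ contains no $o$-junction. Since $J_Z(\ell)=K$ for all $\ell\in\mathcal{Z}$, we have
\begin{equation}\label{no o}
o\notin J_M(\ell)\quad\text{for all }\ell\in\mathcal{Z}.
\end{equation}
We continue in four steps.

\smallskip
\textit{Step 1: We may assume that $M$ is an $o$-opening.} This is clear if $M=E$. Otherwise $M$ is a child of an $o$-junction, so its type begins or ends with $o$. By passing to the mirror image we may assume that it begins with $o$. Let $(l,y,-)$ be as in the definition of an $o$-opening. Then $E$ catches $(l,\;y\join g\join o,\;-)$. In a derivation of the catching walk, some piece of $Z$ contains a step of this copy of $g$, and hence so does some piece of $M$. That piece of $M$ starts with $o$, so it starts at or before the start of $y$. Thus $M$ catches $(l,y,-)$.

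By Lemma~\ref{openings}, $M$ contains $2u$ good nodes.

\smallskip
\textit{Step 2: We may assume that $M$ is a $z$-closing for some $z$ available at $M$.} We go down the path from $E$ to $M$, starting with the $o$-closing $E$. Let $F\neq M$ be a $z$-closing on this path, with $z$ available at $F$, and let $G$ be its child on the path. The mirror image of Lemma~\ref{moves} leaves the following possibilities.
\begin{itemize}
\item $G$ is a $z$-closing, or $F$ is a $q$-junction with $q\in V$ and $G$ is a $q$-closing. The respective vertex is available at $G$, and we continue with $G$.
\item $G$ has a sibling $H$ that is $(V-z)$-universal.
\item $F=G\cdot H$ is a $q$-junction with $q\in V-z$, and $H$ is a $(q,V-z-q,z)$-crossing.
\end{itemize}
In the last two cases $H$ contains $u$ nodes that contribute to $\vert F\vert_{V-z}$ and are therefore good. They lie outside of $M$, so together with Step~1 we are done. If these cases never occur, we arrive at $M$ as claimed.

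\smallskip
\textit{Step 3: We may assume that no subexpression of $M$, including $M$ itself, is a $q$-opening or $q$-closing for a vertex $q\in K$ available at it.} Suppose that $F$ is such a subexpression. By Lemma~\ref{openings} it has $2u$ counted nodes $\ell$ with $V-q\subseteq J_F(\ell)$. These nodes are good, and they satisfy $o\in J_M(\ell)$. By \eqref{no o} none of them belongs to $\mathcal{Z}$. So we have $3u$ good nodes.

\smallskip
\textit{Step 4: The remaining situation.} Now $M$ is an $o$-opening, and by Steps~2 and~3 it is an $o$-closing. Let $F$ be the lowest $o$-opening on the path from $M$ to $Z$.

Suppose that $F$ is a star. If it is a $q$-junction with $q\in K$, then its child is a $q$-opening by Lemma~\ref{moves}(1), contrary to Step~3. Otherwise $F\neq Z$, and its child is a lower $o$-opening on the path. So $F$ is not a star, and in particular $F\neq Z$.

Let $G$ be the child of $F$ on the path and let $H$ be the other child. Then $G$ is not an $o$-opening, and $H$ is not $K$-universal because it is disjoint from $Z$. By Lemma~\ref{moves}(2) we must have $F=H\cdot G$, and this is a $q$-junction with $q\in K$. By Step~3, $G$ is not a $q$-opening. So $H$ is an $(o,K-q,q)$-crossing by Lemma~\ref{moves}(3), and it contains $u$ good nodes.

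Thus there are $u$ good nodes in a subexpression that branches off to the left of the path from $M$ to $Z$. The mirror image of this argument, applied to the lowest $o$-closing on the path, gives $u$ good nodes in a subexpression that branches off to the right. Together with $\mathcal{Z}$ these are $3u$ different good nodes.
\end{proof}

\subsection{All layers}\label{all layers}

\begin{lem}\label{crossings}
Let $F$ be an $(a,K,b)$-crossing. If letters are counted, then $\vert F\vert_K\geq3^{\vert K\vert}$. If stars are counted and $K\neq\emptyset$, then $\vert F\vert_K\geq3^{\vert K\vert-1}$.
\end{lem}

\begin{proof}
For $K=\emptyset$ the expression $F$ catches the step from $a$ to $b$, so it contains a letter. For $K=\{v\}$ it is $\{v\}$-universal, so by Lemma~\ref{universal} it contains a star that is a $v$-junction. From these two base cases both claims follow by induction with Proposition~\ref{layer}.
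\end{proof}

\begin{thm}\label{main}
Every regular expression for the language of a full automaton with $N$ states has at least $4^{N-1}$ letters and at least $(4^{N-1}+2)/3$ stars. There is an expression that attains both bounds.
\end{thm}

\begin{proof}
The last claim is part of Lemma~\ref{upper}. Let $W$ be the set of states and let $n=N-1$. By Lemma~\ref{typing} it suffices to consider a typed expression $E$ whose language contains all walks from $o$ to $o$. We put a counted node $\ell$ of $E$ into the \emph{class} $J_E(\ell)-o$, which is a subset of $W-o$.

Fix $K\subseteq W-o$ and let $E_K=E{\upharpoonright}(K\cup\{o\})$. The language of $E_K$ contains all $K$-trips from $o$ to $o$. So $E_K$ is an $(o,K,o)$-crossing, since every trip catches itself in all contexts. A counted node $\ell$ of $E$ that remains in $E_K$ satisfies $J_E(\ell)\subseteq K\cup\{o\}$. Hence all nodes that contribute to $\vert E_K\vert_K$ have the class $K$.

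By Lemma~\ref{crossings} there are at least $3^{\vert K\vert}$ letters of class $K$. Different classes are disjoint, so the number of letters is at least
\[
\sum_{K\subseteq W-o}3^{\vert K\vert}=4^n.
\]
In the same way there are at least $3^{\vert K\vert-1}$ stars of class $K$ if $K\neq\emptyset$. There is also a star of class $\emptyset$, because the language of $E_\emptyset$ is infinite. So the number of stars is at least $1+(4^n-1)/3=(4^n+2)/3$.
\end{proof}

We apply the theorem to the two examples of full automata. In the first example we also allow the two ends of the walks to differ.

\begin{cor}
Consider the complete directed graph with loops on $N$ vertices, with a separate letter for every edge. The minimal width of a regular expression for the walks from $a$ to $b$ is exactly $4^{N-1}$ if $a=b$. If $a\neq b$, it lies between $4^{N-2}$ and $4^N$.
\end{cor}

\begin{proof}
The case $a=b$ is Theorem~\ref{main}, and the upper bound for $a\neq b$ is Lemma~\ref{upper}. For the lower bound take an expression for the walks from $a$ to $b$. Replace all letters that leave $b$ by $\emptyset$, rename $b$ to $a$, and add $\varepsilon$ by a union. The result describes the walks from $a$ to $a$ in the complete graph on $N-1$ vertices.
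\end{proof}

\begin{cor}\label{groups}
Let $\Gamma$ be a group with $N$ elements, for example $\mathbb{Z}_N$. The set of words over the alphabet $\Gamma$ whose product is the identity is accepted by a deterministic automaton with $N$ states and has a DAG of size $O(N^3)$. The minimal width of a regular expression for it is exactly $4^{N-1}$.
\end{cor}

Together with Lemma~\ref{upper} this determines the base of the blow-up.

\begin{cor}
Let $f(N,k)$ be the least number such that every automaton with $N$ states over $k$ letters has an equivalent regular expression of width at most $f(N,k)$. Then
\[
4^{N-1}\leq f(N,k)\leq k\cdot4^N\qquad\text{for all }k\geq N.
\]
In particular $f(N,k)=(4+o(1))^N$ for $N\leq k\leq2^{o(N)}$. The same bounds hold if only deterministic automata are considered.
\end{cor}

\begin{proof}
The upper bound is Lemma~\ref{upper}. For the lower bound add $k-N$ letters that act as the identity to the automaton from Corollary~\ref{groups}. Replacing these letters by $\emptyset$ turns an expression for the new language into one for the old language.
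\end{proof}

\section{Conclusion}
We have shown that the conversion of finite automata into regular expressions costs a factor of four per state, and that state elimination is exactly optimal on full automata, both in letters and in stars. The step that gave the exact bound was to charge only the symbols of one class. For a single class three disjoint shares suffice, and the fourth share is recovered by summing over the classes.

Our deterministic automata have as many letters as states. For deterministic automata over two letters the base is smaller than $4$ by \cite{GH13}, and its value is not known. It is natural to ask whether the base for $k$ letters tends to $4$ as $k$ grows. A proof would probably need a version of Proposition~\ref{layer} for sparse graphs of good expansion, in which two walks can no longer be joined by a single step. For nondeterministic automata over a fixed alphabet there is the further difficulty that Lemma~\ref{typing} is not available.

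Another direction is to allow more operators, such as intersection or complement. Then the subexpressions need not have types at all, and a different notion of junction would be required.

\end{document}
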